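\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qstn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ant}{\mathrm{ant}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}
\title[On derived equivalences between connected algebraic groups]{On derived equivalences between connected algebraic groups in characteristic $0$}
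\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected algebraic group over an algebraically closed field of characteristic $0$. We determine all smooth quasi-projective varieties that are derived equivalent to $G$. Each of them is again an algebraic group $H$, and the groups that occur are described by symplectic isomorphisms $G \times \hat{A}_G \to H \times \hat{A}_H$, where $A_G$ is the largest abelian quotient of $G$. In particular, there are only finitely many. This extends the theorem of Orlov and Polishchuk from abelian varieties to all connected algebraic groups. The proof rests on a form of Rouquier's theorem that needs no properness. We also use it to show that derived equivalent smooth quasi-projective varieties have isogenous semiabelian Albanese varieties, which extends a theorem of Popa and Schnell to open varieties.
\end{abstract}

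\maketitle

Throughout, $k$ is an algebraically closed field of characteristic $0$. A \emph{variety} is a smooth connected quasi-projective scheme over $k$ and a point is a closed point. We write $D(X)$ for the bounded derived category of coherent sheaves on a variety $X$. Two varieties $X$ and $Y$ are \emph{partners} if there is an exact $k$-linear equivalence $D(X) \to D(Y)$. Our aim is to find all partners of a connected algebraic group $G$, which need be neither proper nor commutative.

We recall the structure of $G$ (see \cite{Brion}). Let $G_{\aff}$ be its largest connected affine subgroup and $G_{\ant}$ its largest subgroup with only constant regular functions. Then $G_{\ant}$ is connected and central, $G/G_{\ant}$ is affine, and $G = G_{\ant}G_{\aff}$. The quotient $\pi_G: G \to A_G := G/G_{\aff}$ is an abelian variety. Every morphism from $G$ to an abelian variety that preserves the neutral element is a homomorphism and factors through $\pi_G$. The map $G_{\ant} \to A_G$ is a torsor under $R_G := G_{\ant} \cap G_{\aff}$, so a character $\chi$ of $R_G$ defines a line bundle $L_\chi$ in the dual abelian variety $\hat{A}_G$. Let $\Lambda_G \subset \hat{A}_G$ be the group of these line bundles and set $S_G = G \times \hat{A}_G$.

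For an abelian variety $A$, let $J_A$ be the isomorphism $(a,L) \mapsto (L^{-1},a)$ from $A \times \hat{A}$ to its dual $\hat{A} \times A$. An isomorphism $f: A \times \hat{A} \to B \times \hat{B}$ is \emph{symplectic} if $\hat{f} J_B f = J_A$. This is the same as isometric in the sense of \cite{Orlov}; see Section 1 of \cite{LT}. Given a second connected algebraic group $H$, we call an isomorphism of algebraic groups $F: S_G \to S_H$ \emph{admissible} if
\begin{enumerate}
\item[(a)] the induced isomorphism $f: A_G \times \hat{A}_G \to A_H \times \hat{A}_H$ is symplectic, and
\item[(b)] $F(\{e\} \times \Lambda_G) \subset \{e\} \times \hat{A}_H$.
\end{enumerate}

The partners of $G$ are known in the two extreme cases. An affine group is its own only partner. For abelian varieties, following Mukai \cite{Mukai81}, Polishchuk \cite{Pol96} showed that a symplectic isomorphism yields an equivalence and Orlov \cite{Orlov} proved the converse. Huybrechts and Nieper-Wi\ss kirchen \cite{HNW} showed that every projective partner of an abelian variety is an abelian variety, and the number of partners is finite \cite{Orlov, Favero}. For other commutative groups, there are the Fourier transforms of Laumon \cite{Laumon}, Rothstein \cite{Rothstein}, and Polishchuk \cite{Pol11}. Their targets are in general categories of modules over non-commutative algebras, and they do not tell which varieties are partners of $G$. To our knowledge, this problem was open already for semiabelian varieties. The following theorem solves it for every $G$.

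\begin{thm}\label{thm:main}
Let $G$ be a connected algebraic group and let $Y$ be a variety. Then $Y$ is a partner of $G$ if and only if $Y$ is the underlying variety of a connected algebraic group $H$ for which there exists an admissible isomorphism $S_G \to S_H$.
\end{thm}

We will deduce that $G$ has only finitely many partners and obtain a purely group-theoretic criterion for two commutative groups to be derived equivalent (see Corollary \ref{cor:main} below). The same method shows that the semiabelian Albanese variety of an arbitrary variety is a derived invariant up to isogeny (see Theorem \ref{thm:albanese} below).

Here is an outline of the proof. The group $S_G$ acts on $D(G)$ by translations and twists, and an equivalence transports this action to $D(Y)$. For projective varieties, Rouquier (Th\'eor\`eme 4.18 in \cite{Rouquier}) proved that such a transported action again consists of automorphisms and twists. We give an argument that works without properness. A dimension count then shows that $S_G$ acts transitively on $Y$, which produces $H$ and $F$. Conversely, an admissible isomorphism identifies $G_{\aff}$ with $H_{\aff}$ and gives an equivalence $D(A_G) \to D(A_H)$. The two can be glued once a finite obstruction vanishes, and condition (b) makes it vanish. Kernels were lifted in a similar way along canonical covers in \cite{BM}, and Zuo \cite{Zuo} recently described the partners of moduli spaces of vector bundles on curves by means of equivariant kernels and Orlov's isometries.

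All functors below are derived. Every functor $D(X) \to D(Y)$ that we write down comes with a kernel on $X \times Y$; composition means convolution, and an isomorphism of functors means an isomorphism of kernels. We call a kernel \emph{proper} if it lies in $D(X \times Y)$ and its support is proper over both factors. We denote Poincar\'e bundles by $\cP$ and translations on abelian varieties by $t_a$. For $s = (g,L) \in S_G$, we set
\[ U_s = l_{g*}(\pi_G^*L \otimes -), \qquad U^r_s = r_{g*}(\pi_G^*L \otimes -), \]
where $l_g(x) = gx$ and $r_g(x) = xg^{-1}$. Since $L$ is invariant under translation, $s \mapsto U_s$ and $s \mapsto U^r_s$ are commuting actions of $S_G$ on $D(G)$ up to isomorphism.

We will use the following result about abelian varieties:

\begin{prop}[Corollary 2.13, Proposition 3.2, Construction 4.10, and Propositions 4.11 and 4.12 in \cite{Orlov}]\label{prop:orlov}
Let $A$ and $B$ be abelian varieties. The kernel of any equivalence $D(A) \to D(B)$ is a shift of a sheaf. For every symplectic isomorphism $f: A \times \hat{A} \to B \times \hat{B}$, there is an equivalence $\Psi: D(A) \to D(B)$ such that $U_{f(v)}\Psi \simeq \Psi U_v$ for all $v \in A \times \hat{A}$.
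\end{prop}

\begin{proof}
Write $f = \left(\begin{smallmatrix} x & y \\ z & w \end{smallmatrix}\right)$. Orlov constructs $\Psi$ when $y: \hat{A} \to B$ is an isogeny. As noted in \cite{LT}, the reduction to this case is not carried out in \cite{Orlov}, so we supply it.

Choose polarizations $\varphi: A \to \hat{A}$ and $\lambda: \hat{A} \to A$ such that $\lambda\varphi = m$ is a positive integer. We have $f^{-1} = \left(\begin{smallmatrix} \hat{w} & -\hat{y} \\ -\hat{z} & \hat{x} \end{smallmatrix}\right)$, so $x\hat{y} = y\hat{x}$ and $(\hat{y},\hat{x})$ is injective. On $\ell$-adic Tate modules with $i = \sqrt{-1}$ adjoined,
\[ (y + ix\lambda)\,\varphi\,(\hat{y} - i\lambda\hat{x}) = y\varphi\hat{y} + m\,x\lambda\hat{x}. \]
The right-hand side is a polarization of $\hat{B}$, so the polynomial $\det(y + tx\lambda)$ in $t$ is not zero. Hence $y + nx\lambda$ is an isogeny for some integer $n \neq 0$. The automorphism $u = \left(\begin{smallmatrix} 1 & n\lambda \\ 0 & 1 \end{smallmatrix}\right)$ is symplectic, and Orlov's construction applies to both $fu$ and $u^{-1}$. We compose the two resulting equivalences.
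\end{proof}

The next three lemmas are essentially known. We include their short proofs because our varieties are not proper.

\begin{lem}\label{lem:kernel}
Let $X$ and $Y$ be partners. Then there are mutually inverse equivalences $\Phi: D(X) \to D(Y)$ and $\Phi^{-1}$ with proper kernels. Furthermore, $\dim X = \dim Y$.
\end{lem}

\begin{proof}
The category of perfect complexes on a quasi-projective scheme has a unique dg enhancement \cite{LO}, and continuous dg functors between the unbounded quasi-coherent derived categories correspond to quasi-coherent kernels (Theorem 8.9 in \cite{Toen}). So there are mutually inverse equivalences $\Phi$ and $\Phi^{-1}$ of the unbounded categories that are given by kernels. Being equivalences, they preserve compact objects, that is, perfect complexes. The same holds for the transposed kernels.

Let $\cE$ be the kernel of $\Phi$ and let $j: X \to \bar{X}$ be a smooth projective compactification. The structure sheaf of the diagonal of $\bar{X}$ lies in the thick subcategory generated by the products $E \boxtimes E'$ of perfect complexes. Hence $(j \times \id)_*\cE$ lies in the thick subcategory generated by the $E \boxtimes \Phi(j^*E')$ and is perfect. By the projection formula, its fibres at the points outside $X \times Y$ vanish. So $\cE$ is perfect and its support is closed in $\bar{X} \times Y$, hence proper over $Y$. The remaining properness assertions follow by symmetry.

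For $y \in Y$, the complex $E = \Phi^{-1}(\cO_y)$ is non-zero and has proper support. By Serre duality, the functor $\Hom(E,-)^*$ is represented both by $E \otimes \omega_X[\dim X]$ and by $E[\dim Y]$. Therefore $\dim X = \dim Y$.
\end{proof}

\begin{lem}\label{lem:points}
Let $T$ and $Y$ be varieties and let $\mathcal{F} \in D(T \times Y)$ have support proper over $T$. The set $W$ of $t \in T$ such that $\mathcal{F}_t \simeq \cO_y$ for some $y \in Y$ is open. Over $W$, the complex $\mathcal{F}$ is a line bundle on the graph of a morphism $W \to Y$.
\end{lem}

\begin{proof}
Suppose that $\mathcal{F}_t \simeq \cO_y$ and let $Y_0$ be an affine neighbourhood of $y$. By properness, we can shrink $T$ around $t$ so that the support lies in $T \times Y_0$. The direct image of $\mathcal{F}$ on $T$ is coherent with derived fibre $k$ at $t$, so it is a line bundle after shrinking $T$ again. As $Y_0$ is affine, $\mathcal{F}$ is then a sheaf, and the action of $\cO(Y_0)$ on the line bundle defines the morphism.
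\end{proof}

For a variety $Y$, we fix a smooth projective compactification $\bar{Y}$. We set $P_Y = \Pic^0(\bar{Y})$ and let $I_Y$ be the kernel of $P_Y \to \Pic(Y)$. If $Y = G$, then $A_G$ is the Albanese variety of $\bar{Y}$ and so $P_G = \hat{A}_G$.

\begin{lem}\label{lem:pic}
Let $Y$ be a variety and let $S$ be a connected algebraic group.
\begin{enumerate}
\item The group $I_Y$ is finitely generated. In particular, a homomorphism of algebraic groups $S \to P_Y$ with values in $I_Y$ is trivial.
\item Let $\cN$ be a line bundle on $S \times Y$ that is trivial on $\{e\} \times Y$. Then there is a homomorphism $\beta: S \to P_Y$ such that $\cN$ is the pull-back of $\cP$ under $\beta \times \id$, up to a line bundle coming from $S$.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel of $\Pic(\bar{Y}) \to \Pic(Y)$ is generated by the boundary divisors, which gives (1). For (2), extend $\cN$ to $S \times \bar{Y}$ and twist it by a boundary divisor so that it becomes trivial on $\{e\} \times \bar{Y}$. It is then classified by a morphism $S \to P_Y$ that preserves the neutral element, hence by a homomorphism.
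\end{proof}

Let $S$ be a connected algebraic group. A \emph{standard family} on a variety $X$ consists of an action $a$ of $S$ on $X$ and a line bundle $\cN$ on $S \times X$ such that the functors $V_s = a_{s*}(\cN_s \otimes -)$ satisfy $V_e \simeq \id$ and $V_sV_t \simeq V_{st}$. Its kernel is $\cN$, placed on the graph of $a$ in $(S \times X) \times X$. The functors $U_s$ and $U^r_s$ form standard families. The following proposition replaces Rouquier's theorem.

\begin{prop}\label{prop:transfer}
Let $\Phi: D(X) \to D(Y)$ be as in Lemma \ref{lem:kernel} and let $(V_s)_{s \in S}$ be a standard family on $X$. Then $(\Phi V_s \Phi^{-1})_{s \in S}$ is a standard family on $Y$.
\end{prop}

\begin{proof}
Set $V'_s = \Phi V_s\Phi^{-1}$. Convolution gives a kernel on $(S \times Y) \times Y$ for this family. Its support is proper over $S \times Y$ and its fibre at $(s,y)$ is $V'_s(\cO_y)$. Let $W \subset S \times Y$ be the open set from Lemma \ref{lem:points}. It contains $\{e\} \times Y$, and it suffices to show that $W = S \times Y$.

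Fix $(s,y)$ and set $E = V'_s(\cO_y)$. Since $E \neq 0$, there is a point $z$ with $\Ext^*(E,\cO_z) \neq 0$. The subsets
\[ \{t \in S : (ts,y) \in W\} \quad\text{and}\quad \{t \in S : (t,z) \in W\} \]
of $S$ are open and contain $s^{-1}$ and $e$ respectively. As $S$ is irreducible, they have a common point $t$. Then $V'_t(E)$ and $V'_t(\cO_z)$ are structure sheaves of points with a non-zero $\Ext$ group between them, so they are isomorphic. Hence $E \simeq \cO_z$ and $(s,y) \in W$.
\end{proof}

We are now ready to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $A = A_G$ and $\pi = \pi_G$. Suppose first that $Y$ is a partner of $G$ and choose $\Phi: D(G) \to D(Y)$ as in Lemma \ref{lem:kernel}. By Proposition \ref{prop:transfer}, the families $(U_s)$ and $(U^r_s)$ give two commuting actions of $S_G$ on $Y$.

\smallskip
\emph{The group $H$.} Let $y \in Y$ and $E = \Phi^{-1}(\cO_y)$. The stabilizer of $y$ for the first action is $\Sigma = \{s \in S_G : U_s(E) \simeq E\}$. We claim that $\dim \Sigma \leq \dim A$; the argument is modelled on Mukai's for vector bundles on abelian varieties \cite{Mukai78}.

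The image $C$ in $G$ of the identity component of $\Sigma$ preserves the support of $E$, which is proper. So $C$ is an abelian variety. The kernel of $C \to A$ is proper and affine, hence finite, and therefore $\hat{A} \to \hat{C}$ is surjective. Let $\mathcal{H}$ be a non-zero cohomology sheaf of $E$ and let $x$ be a point of its support. The fibres of $\mathcal{H}$ along $Cx$ all have the same dimension $r > 0$, so the ordinary restriction of $\mathcal{H}$ to $Cx$ is a vector bundle of rank $r$. If $(e,L) \in \Sigma$, then $\mathcal{H} \otimes \pi^*L \simeq \mathcal{H}$, and taking determinants shows that $L^r$ is trivial on $C$. Thus $\Sigma \cap (\{e\} \times \hat{A})$ has dimension at most $\dim A - \dim C$, which proves the claim.

It follows that every orbit has dimension at least $\dim G = \dim Y$ and so is open. Hence the first action is transitive, and by the same argument so is the second. Since they commute, $\Sigma$ does not depend on $y$ and is therefore normal. The choice of a base point identifies $Y$ with the connected algebraic group $H = S_G/\Sigma$. The first action is by left translations through the quotient map $\alpha: S_G \to H$. Set $B = A_H$.

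\smallskip
\emph{The isomorphism $F$.} Lemma \ref{lem:pic}(2) provides a homomorphism $\beta: S_G \to \hat{B}$ such that $F = (\alpha,\beta): S_G \to S_H$ satisfies
\begin{equation}\label{eq:F}
\Phi U_s \Phi^{-1} \simeq U_{F(s)}.
\end{equation}
This is an isomorphism of families, up to a line bundle on $S_G$. The second action on $H$ commutes with all left translations, so it is by right translations. By Lemma \ref{lem:pic}(2) again, each $\Phi U^r_s\Phi^{-1}$ is of the form $U^r_{s''}$ with $s'' \in S_H$. In particular, it commutes with $U_{s'}$ for all $s' \in S_H$.

We now apply Proposition \ref{prop:transfer} to $\Phi^{-1}$ and the family $(U_{s'})$. We obtain an action of $S_H$ on $G$ that commutes with all right translations and so is by left translations. As before, this gives a homomorphism $F': S_H \to S_G$ with $\Phi^{-1}U_{s'}\Phi \simeq U_{F'(s')}$. Then $U_{F'F(s)} \simeq U_s$, so $F'F$ differs from the identity by a homomorphism $S_G \to \hat{A}$ with values in $I_G$. By Lemma \ref{lem:pic}(1), $F'F = \id$. Similarly $FF' = \id$, and so $F$ is an isomorphism.

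\smallskip
\emph{Condition} (a). Let $\cU$ be the kernel of the family $(U_{(g',L')})_{(g',L') \in S_G}$. Fix $s = (g,L) \in G_{\ant} \times \hat{A}$, with image $\bar{s} \in A \times \hat{A}$. As $g$ is central, $\cU \circ U_s$ and $U_s \circ \cU$ are line bundles on the same graph, that of $(g',L',x) \mapsto gg'x$. Their fibres are
\[ L_{\pi(x)} \otimes \cP_{(\pi(gx),L')} \quad\text{and}\quad \cP_{(\pi(x),L')} \otimes L_{\pi(g'x)} \]
respectively. By the additivity of $L$ and $\cP$, the quotient of the first by the second is the pull-back of the line bundle $J_A(\bar{s})$ on $A \times \hat{A}$.

Conjugation by $\Phi$ commutes with twists by line bundles on $S_G$. Furthermore, $F(s) \in H_{\ant} \times \hat{B}$, so the same computation applies on $H$. By \eqref{eq:F}, the line bundles $J_A(\bar{s})$ and $\hat{f}J_Bf(\bar{s})$ thus have isomorphic pull-backs to $S_G$. Since $G_{\ant} \to A$ is surjective, the homomorphism $\hat{f}J_Bf - J_A$ takes its values in $I_{S_G}$. It vanishes by Lemma \ref{lem:pic}(1).

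\smallskip
\emph{Condition} (b). The map $G \to A \times G/G_{\ant}$ is an $R_G$-torsor, namely the contracted product of the torsors $G_{\ant} \to A$ and $G_{\aff} \to G/G_{\ant}$. The line bundle that it associates with a character $\chi$ is of the form $L_\chi \boxtimes L'$ and becomes trivial on $G$. So $\pi^*L_\chi$ is pulled back from the affine variety $G/G_{\ant}$.

Since $\End(E) = k$, the regular functions on $G$ act on $E$ by scalars. Hence the support of $E$ lies in one fibre of $G \to G/G_{\ant}$. Therefore $\pi^*L_\chi$ is trivial on a neighbourhood of this support and $\pi^*L_\chi \otimes E \simeq E$. This means that $(e,L_\chi) \in \Sigma = \ker\alpha$, which is (b). We have shown that $F$ is admissible.

\medskip
Conversely, let $F: S_G \to S_H$ be admissible and set $B = A_H$ and $V = A \times \hat{A}$. The isomorphism $F$ maps $G_{\aff}$ onto $H_{\aff}$ and $G_{\ant} \times \hat{A}$ onto $H_{\ant} \times \hat{B}$. We use it to identify $G_{\aff}$ with $H_{\aff}$ and $R := R_G$ with $R_H$. A character $\chi$ of $R$ then defines $L_\chi \in \hat{A}$ and $M_\chi \in \hat{B}$. Since $F$ restricts to an isomorphism of $R$-torsors over $f$, we have $\hat{f}(M_\chi,0) = (L_\chi,0)$. By (a), this is equivalent to $f(0,L_\chi) = (0,M_\chi)$, and (b) yields
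\begin{equation}\label{eq:lattice}
F(e,L_\chi) = (e,M_\chi).
\end{equation}
In particular, $F^{-1}$ is admissible as well.

Let $\Psi$ be as in Proposition \ref{prop:orlov}. After a shift and a translation, we can assume that its kernel is a sheaf $\cK$ whose support contains $0$. We have $\End(\cK) = k$ because $\Psi$ is an equivalence. For $v = (a,L) \in V$ with $f(v) = (b,M)$, set $\zeta(v) = (a,b)$ and $\cN_v = L^{-1} \boxtimes M$. The relation $U_{f(v)}\Psi \simeq \Psi U_v$ reads
\begin{equation}\label{eq:semihom}
t_{\zeta(v)}^*\cK \simeq \cK \otimes \cN_v.
\end{equation}
Let $Z \subset A \times B$ be the image of $\zeta$.

\smallskip
\emph{The sheaf $\cK$ is a vector bundle on $Z$.} Suppose that two points of its support differ by $(a,b)$. Then $\cK^\vee \otimes t_{(a,b)}^*\cK$ is non-zero, and so is its Fourier--Mukai transform \cite{Mukai81}. Hence there are $L \in \hat{A}$ and $M \in \hat{B}$ with
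\[ \Ext^*\big(\cK \otimes (L^{-1} \boxtimes M),\, t_{(a,b)}^*\cK\big) \neq 0. \]
Up to a common translation and twist, these two sheaves are the kernels of $U_{(b,M)}\Psi \simeq \Psi U_{f^{-1}(b,M)}$ and of $\Psi U_{(a,L)}$. Cancelling $\Psi$, we see that the supports of the kernels of $U_{f^{-1}(b,M)}$ and $U_{(a,L)}$ meet. So $f^{-1}(b,M) \in \{a\} \times \hat{A}$ and $(a,b) \in Z$.

Thus $\cK$ is supported on $Z$. The regular functions near $0$ on $(A \times B)/Z$ act on $\cK$ by scalars, so $\cK$ is an $\cO_Z$-module. It is locally free by \eqref{eq:semihom}.

\smallskip
\emph{An isogeny onto $Z$.} Let $T_0$ be the quotient of $G_{\ant} \times H_{\ant}$ by the diagonal copy of $R$. It is a commutative extension of $A \times B$ by $R$, and the line bundle that it associates with a character $\chi$ is $L_\chi^{-1} \boxtimes M_\chi$. The homomorphism
\[ G_{\ant} \times \hat{A} \to T_0, \qquad (g,L) \mapsto (g,\pr_H F(g,L)), \]
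is trivial on $R$. It therefore induces a lift $\zeta': V \to T_0$ of $\zeta$. The image $Z'$ of $\zeta'$ is an abelian variety, and the projection $\rho: Z' \to Z$ is an isogeny with kernel $\Gamma = Z' \cap R$.

We have $\rho_*\cO_{Z'} = \bigoplus_{\nu \in N}\nu$, where $N \subset \hat{Z}$ is the group of line bundles associated with the characters of $\Gamma$. Every character of $\Gamma$ extends to the commutative affine group $R$. Together with \eqref{eq:lattice}, this shows that
\begin{equation}\label{eq:nu}
\text{every $\nu \in N$ is of the form $\cN_v|_Z$ for some $v = (0,L_\chi)$, and $\zeta'(v) = 0$.}
\end{equation}

\smallskip
\emph{The bundle $\cK$ is a direct image from $Z'$.} By \eqref{eq:semihom} and \eqref{eq:nu}, there are isomorphisms $\psi_\nu: \cK \to \cK \otimes \nu$ for $\nu \in N$, each unique up to a scalar. We regard them as units of the finite-dimensional algebra
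\[ \mathcal{A} = \End(\rho^*\cK) = \bigoplus_{\nu \in N}\Hom(\cK,\cK \otimes \nu). \]
We will show that they are central.

For $v \in V$, pulling back \eqref{eq:semihom} gives an isomorphism $t_{\zeta'(v)}^*\rho^*\cK \simeq \rho^*\cK \otimes \rho^*\cN_v$. We translate endomorphisms by $\zeta'(v)$ and transport them along this isomorphism to obtain an automorphism $c_v$ of $\mathcal{A}$. The space of homomorphisms between the two sides of \eqref{eq:semihom} has dimension $1$ for every $v$. So $c_v$ is independent of choices and, by Grauert's theorem, the isomorphisms can be chosen in families locally on $V$. Hence $v \mapsto c_v$ is a morphism from the abelian variety $V$ to $\mathrm{GL}(\mathcal{A})$, and $c_v = c_0 = \id$ for all $v$. But for $v$ as in \eqref{eq:nu}, $c_v$ is conjugation by $\psi_\nu$. So $\psi_\nu$ is central.

The scalar multiples of the $\psi_\nu$ thus form a commutative extension of $N$ by the divisible group $k^*$. This extension splits, so we can assume that $\psi_\nu\psi_{\nu'} = \psi_{\nu \otimes \nu'}$. The maps $\psi_\nu: \nu^{-1} \otimes \cK \to \cK$ then make $\cK$ a module over $\rho_*\cO_{Z'}$. In other words, $\cK \simeq \rho_*\cK'$ for a coherent sheaf $\cK'$ on $Z'$.

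\smallskip
\emph{The equivalence.} Let $T$ be the quotient of $G \times H$ by the diagonal action of $G_{\aff}$ by right translations. Comparing torsors, we find that $G \times H = G \times_A T = T \times_B H$. There is a natural morphism $Z' \to T_0 \to T$ over $A \times B$. Let $\cE$ be the sheaf on $G \times H$ obtained by pushing $\cK'$ forward to $T$ and then pulling it back. As $Z'$ is proper, $\cE$ is a proper kernel. The associated functor $\Phi: D(G) \to D(H)$ commutes with the right translations by $G_{\aff}$. Flat base change and the projection formula give
\[ \pi_{H*}\Phi \simeq \Psi\pi_{G*} \]
on quasi-coherent complexes.

The kernel of $\Psi^{-1}$ is a shift of the transpose of $\cK^\vee$. It is a shift of a sheaf whose support contains $0$, so the same construction applies to $F^{-1}$ and $\Psi^{-1}$. It gives a functor $\Phi': D(H) \to D(G)$ with a proper kernel that commutes with the right translations by $G_{\aff}$ and satisfies $\pi_{G*}\Phi' \simeq \Psi^{-1}\pi_{H*}$.

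For $g \in G$, we now have $\pi_{G*}\Phi'\Phi(\cO_g) \simeq \cO_{\pi(g)}$. Since $\pi_G$ is affine, $\Phi'\Phi(\cO_g)$ is the structure sheaf of a point in the fibre of $g$. By Lemma \ref{lem:points}, $\Phi'\Phi \simeq \sigma_*(\cN \otimes -)$ for a line bundle $\cN$ and a morphism $\sigma: G \to G$ over $A$. This $\sigma$ commutes with the right translations by $G_{\aff}$, so it is a morphism of torsors and hence an isomorphism. Thus $\Phi'\Phi$ is an equivalence. By symmetry, so is $\Phi\Phi'$, and it follows that $\Phi$ is an equivalence.
\end{proof}

The theorem has the following consequences:

\begin{cor}\label{cor:main}
Let $G$ be a connected algebraic group.
\begin{enumerate}
\item Up to isomorphism, $G$ has only finitely many partners.
\item If $G$ contains no non-zero abelian variety, then $G$ is its own only partner.
\item If $G$ is commutative (resp.\ semiabelian), then every partner of $G$ is the underlying variety of a commutative (resp.\ semiabelian) group.
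\item If $G$ is commutative, then a connected commutative algebraic group $H$ is a partner of $G$ if and only if there is an admissible isomorphism $S_G \to S_H$.
\end{enumerate}
\end{cor}

Part (2) applies for instance to the universal vector extension of an abelian variety. In part (4), the group structure of $H$ is prescribed, whereas Theorem \ref{thm:main} produces one of its own. To compare them, we use Corollary 3 in \cite{Dill}: connected commutative algebraic groups in characteristic $0$ with isomorphic underlying varieties are isomorphic as algebraic groups. Commutativity cannot be dropped in (4), since there are non-isomorphic unipotent, and even semisimple, groups with isomorphic underlying varieties \cite{Popov}.

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $F: S_G \to S_H$ be admissible. Then $H$ is a direct factor of $S_G$ with $H_{\aff} \simeq G_{\aff}$, which gives (3). Part (4) follows from Theorem \ref{thm:main}, part (3), and the result of Dill just quoted. In the situation of (2), the abelian variety $F^{-1}(\{e\} \times \hat{A}_H)$ lies in $\{e\} \times \hat{A}_G$ and has the same dimension. So they are equal and $H \simeq G$.

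For (1), we adapt the argument used for abelian varieties in \cite{LOZ}. Let $C$ be the largest abelian subvariety of $S_G$, which is central. The group $\Hom(S_G,C)$ is free of finite rank and closed under composition. Let $\mathcal{R} = \mathbb{Z} \oplus \Hom(S_G,C)$ be the ring obtained by adjoining an identity. Up to sign, every unit of $\mathcal{R}$ is of the form $1 + \varphi$ and defines the automorphism $s \mapsto s\varphi(s)$ of $S_G$. Each $H$ is isomorphic to the kernel of an idempotent $\varepsilon \in \Hom(S_G,C)$, and idempotents that are conjugate in $\mathcal{R}$ have isomorphic kernels.

The conjugacy class of $\varepsilon$ is determined by the isomorphism classes of the projective modules $\varepsilon\mathcal{R}$ and $(1-\varepsilon)\mathcal{R}$. These are in turn determined by their reductions modulo the largest nilpotent ideal of $\mathcal{R}$. The reductions are lattices of bounded rank over an order in a semisimple $\mathbb{Q}$-algebra. By the Jordan--Zassenhaus theorem, they fall into finitely many isomorphism classes.
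\end{proof}

\begin{rmk}
New partners already appear among semiabelian surfaces. Let $A$ be an elliptic curve without complex multiplication, which we identify with $\hat{A}$. For $x \in \hat{A}$, let $G_x$ be the corresponding extension of $A$ by $\mathbb{G}_m$. If $x$ has infinite order, then $G_x$ is its own only partner by Corollary \ref{cor:main}(2).

Suppose that $x$ has order $n \geq 3$, so that $\Lambda_{G_x} = \mathbb{Z}x$. Every elliptic curve in $A \times A$ is isomorphic to $A$ and the symplectic automorphisms form $\mathrm{SL}_2(\mathbb{Z})$. By \eqref{eq:lattice}, every partner is therefore some $G_{dx}$ with $d$ prime to $n$. Conversely, given such a $d$, choose $f = \left(\begin{smallmatrix} a & n^2 \\ c & d \end{smallmatrix}\right) \in \mathrm{SL}_2(\mathbb{Z})$. Then $f(0,x) = (0,dx)$, so $f$ lifts to an isomorphism $F: S_{G_x} \to S_{G_{dx}}$. Multiplication by $n$ on $A$ lifts to a homomorphism $j: A \to G_{dx}$. By uniqueness of lifts, the first component of $F(e,L)$ is $j(nL)$, which is trivial for $L = x$. So $F$ is admissible. Finally, $G_{dx} \simeq G_{d'x}$ if and only if $d' \equiv \pm d$ modulo $n$. The number of partners of $G_x$ is thus half the order of $(\mathbb{Z}/n\mathbb{Z})^*$, although they all have the same toric part and the same abelian quotient.
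\end{rmk}

Proposition \ref{prop:transfer} holds for all varieties, which suggests a more general problem:

\begin{qstn}\label{qstn}
Which of the logarithmic invariants of a variety $X$, defined by means of a normal crossings compactification, are determined by $D(X)$?
\end{qstn}

We answer this for the invariants attached to logarithmic $1$-forms. Let $\Alb(X)$ be Serre's semiabelian Albanese variety of $X$, also called its quasi-Albanese variety. Its dimension is the logarithmic irregularity of $X$.

\begin{thm}\label{thm:albanese}
If $X$ and $Y$ are partners, then $\Alb(X)$ and $\Alb(Y)$ are isogenous. In particular, $X$ and $Y$ have the same logarithmic irregularity and the same first Betti number.
\end{thm}

For projective varieties, this is the theorem of Popa and Schnell \cite{PS}; see the appendix of \cite{Honigs} for projective varieties over other fields. Our comparison of the abelian parts follows their strategy, with Proposition \ref{prop:transfer} in place of Rouquier's theorem. In the open case, we must also recover the toric part and the class of the extension.

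\begin{proof}[Proof of Theorem \ref{thm:albanese}]
Let $\Delta_X$ be the group of divisors on $\bar{X}$ that are supported outside $X$ and algebraically equivalent to zero. The Cartier dual of $\Alb(X)$ is the $1$-motive $[\Delta_X \to P_X]$; see \cite{Serre, BVS}. The map $\Delta_X \to P_X$ has kernel $\cO(X)^*/k^*$ and image $I_X$. We will show that the $1$-motives of $X$ and $Y$ are isogenous.

Choose $\Phi$ as in Lemma \ref{lem:kernel}. The twists by elements of $P_X$ form a standard family on $X$, so Proposition \ref{prop:transfer} gives an action $a$ of $P_X$ on $Y$. Let $K_X \subset P_X$ be the identity component of the kernel of this action. We define $K_Y \subset P_Y$ in the same way, using $\Phi^{-1}$. By Lemma \ref{lem:pic}(2), there is a homomorphism $\beta: K_X \to P_Y$ such that
\begin{equation}\label{eq:beta}
\Phi \circ (L \otimes -) \circ \Phi^{-1} \simeq \beta(L) \otimes - \qquad (L \in K_X).
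\end{equation}
It follows that $\beta(L)$ acts trivially on $X$, so $\beta(K_X) \subset K_Y$. By Lemma \ref{lem:pic}(1), the analogous homomorphism $K_Y \to K_X$ is inverse to $\beta$. By \eqref{eq:beta}, $\beta$ maps $I_X \cap K_X$ onto $I_Y \cap K_Y$. These groups have finite index in $I_X$ and $I_Y$, because $I_X$ and $I_Y$ act trivially.

We next compare $P_X/K_X$ with $P_Y/K_Y$. Fix $y \in Y$ and let $o: P_X \to Y$ be its orbit map. It induces a homomorphism $o^*: P_Y \to \hat{P}_X$. Set $E = \Phi^{-1}(\cO_y)$. Applying $\Phi$ to the family $E \otimes \cP$, parametrized by $P_X$, gives a line bundle $\mathcal{M}$ on the graph of $o$. For $L \in K_X$, we have $E \otimes L \simeq E$, so \eqref{eq:beta} yields $\mathcal{M} \otimes o^*\beta(L) \simeq \mathcal{M}$. Hence $o^*$ factors through $P_Y/K_Y$.

By the rigidity lemma, an abelian variety that fixes a point of $Y$ acts trivially on $Y$. So $o$ factors through a finite morphism $P_X/K_X \to Y$. Let $\mathcal{L}$ be an ample line bundle on $Y$. By Lemma \ref{lem:pic}(2), the family $a_s^*\mathcal{L} \otimes \mathcal{L}^{-1}$ defines a homomorphism $\gamma: P_X \to P_Y$, and
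\[ o^*\gamma(s) = t_s^*(o^*\mathcal{L}) \otimes (o^*\mathcal{L})^{-1}. \]
Since $o^*\mathcal{L}$ is the pull-back of an ample line bundle on $P_X/K_X$, the kernel of $o^* \circ \gamma$ has identity component $K_X$. Thus $P_X/K_X$ is isogenous to a subvariety of a quotient of $P_Y/K_Y$. By symmetry, both have the same dimension, and so they are isogenous.

Finally, $\cO(X)$ is the endomorphism algebra of the structure sheaf of the diagonal, so $\cO(X) \simeq \cO(Y)$. Choose a free subgroup $I$ of finite index in $I_X \cap K_X$ and lift it to $\Delta_X$. By Poincar\'e reducibility, $[\Delta_X \to P_X]$ is isogenous to
\[ [\cO(X)^*/k^* \to 0] \times [I \to K_X] \times [0 \to P_X/K_X]. \]
The same holds for $Y$, with $\beta(I)$ in place of $I$. The first two factors are isomorphic to their counterparts for $Y$ and the third is isogenous to its counterpart. This proves that $\Alb(X)$ and $\Alb(Y)$ are isogenous. The last assertion follows because $X$ and $\Alb(X)$ have the same first Betti number.
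\end{proof}

\begin{thebibliography}{HNW11}

\bibitem[BVS01]{BVS} L. Barbieri-Viale and V. Srinivas, \emph{Albanese and Picard 1-motives}, M\'em. Soc. Math. Fr. \textbf{87} (2001).

\bibitem[BM17]{BM} T. Bridgeland and A. Maciocia, \emph{Fourier--Mukai transforms for quotient varieties}, J. Geom. Phys. \textbf{122} (2017), 119--127.

\bibitem[Bri17]{Brion} M. Brion, \emph{Some structure theorems for algebraic groups}, Proc. Sympos. Pure Math. \textbf{94} (2017), 53--126.

\bibitem[Dil21]{Dill} G. A. Dill, \emph{On morphisms between connected commutative algebraic groups over a field of characteristic $0$}, arXiv preprint, 2021.

\bibitem[Fav12]{Favero} D. Favero, \emph{Reconstruction and finiteness results for Fourier--Mukai partners}, Adv. Math. \textbf{230} (2012), 1955--1971.

\bibitem[Hon18]{Honigs} K. Honigs, \emph{Derived equivalence, Albanese varieties, and the zeta functions of 3-dimensional varieties}, with an appendix by J. Achter, S. Casalaina-Martin, K. Honigs, and C. Vial, Proc. Amer. Math. Soc. \textbf{146} (2018), 1005--1013.

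\bibitem[HNW11]{HNW} D. Huybrechts and M. Nieper-Wi\ss kirchen, \emph{Remarks on derived equivalences of Ricci-flat manifolds}, Math. Z. \textbf{267} (2011), 939--963.

\bibitem[Lau96]{Laumon} G. Laumon, \emph{Transformation de Fourier g\'en\'eralis\'ee}, arXiv:alg-geom/9603004.

\bibitem[LOZ96]{LOZ} H. W. Lenstra, F. Oort, and Yu. G. Zarhin, \emph{Abelian subvarieties}, J. Algebra \textbf{180} (1996), 513--516.

\bibitem[LT17]{LT} A. C. L\'opez Mart\'in and C. Tejero Prieto, \emph{Derived equivalences of Abelian varieties and symplectic isomorphisms}, arXiv:1702.00232.

\bibitem[LO10]{LO} V. A. Lunts and D. O. Orlov, \emph{Uniqueness of enhancement for triangulated categories}, J. Amer. Math. Soc. \textbf{23} (2010), 853--908.

\bibitem[Muk78]{Mukai78} S. Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. \textbf{18} (1978), 239--272.

\bibitem[Muk81]{Mukai81} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat{X})$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

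\bibitem[Orl02]{Orlov} D. O. Orlov, \emph{Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. \textbf{66} (2002), 569--594.

\bibitem[Pol96]{Pol96} A. Polishchuk, \emph{Symplectic biextensions and a generalization of the Fourier--Mukai transform}, Math. Res. Lett. \textbf{3} (1996), 813--828.

\bibitem[Pol11]{Pol11} A. Polishchuk, \emph{Kernel algebras and generalized Fourier--Mukai transforms}, J. Noncommut. Geom. \textbf{5} (2011), 153--251.

\bibitem[PS11]{PS} M. Popa and C. Schnell, \emph{Derived invariance of the number of holomorphic 1-forms and vector fields}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011), 527--536.

\bibitem[Pop21]{Popov} V. L. Popov, \emph{Underlying varieties and group structures}, arXiv:2105.12861.

\bibitem[Rot96]{Rothstein} M. Rothstein, \emph{Sheaves with connection on abelian varieties}, Duke Math. J. \textbf{84} (1996), 565--598.

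\bibitem[Rou11]{Rouquier} R. Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu \textbf{10} (2011), 713--751.

\bibitem[Ser59]{Serre} J.-P. Serre, \emph{Morphismes universels et diff\'erentielles de troisi\`eme esp\`ece}, S\'eminaire Claude Chevalley \textbf{4} (1958--1959), expos\'e 11.

\bibitem[To\"e07]{Toen} B. To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007), 615--667.

\bibitem[Zuo26]{Zuo} H. Zuo, \emph{Fourier--Mukai partners and autoequivalences of moduli spaces of vector bundles}, arXiv:2609.30435.

\end{thebibliography}

\end{document}
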